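\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\ddet}{\mathrm{det}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ah}{{\mathcal A}}
\newcommand{\Kh}{{\mathcal K}}
\newcommand{\Mh}{{\mathcal M}}
\newcommand{\Rh}{{\mathcal R}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newenvironment{rem}{\par\medskip\noindent {\bf Remark}}{\par\medskip}
\newenvironment{proof}{\par\noindent {\bf Proof}}{\mbox{}\hspace*{\fill}$\Box$\par\medskip}

\begin{document}
\title{Fuglede--Kadison determinants, roots of unity and Ljapunov exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deninger expressed the Fuglede--Kadison determinants of certain operators in the crossed product of an ergodic automorphism as sums of positive Ljapunov exponents. We give a short proof of his theorem. It rests on one determinant inequality, which comes from the partial fraction expansion of $(1-T^n)^{-1}$. We use neither the work of Haagerup--Schultz and Dykema--Schultz on Brown measures nor a triangularization of the cocycle, and the cocycle need not be invertible. The same inequality also gives a short proof of the Haagerup--Schultz theorem on the limit distribution of $|T^n|^{1/n}$.
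\end{abstract}

\section{Introduction} \label{s1}

A finite von~Neumann algebra with a trace carries a multiplicative determinant, constructed by Fuglede and Kadison \cite{FK}. It computes $L^2$-torsion and the entropy of principal algebraic actions of amenable groups \cite{LT}. Explicit values are rare, because the determinant of $\Phi$ is sensitive to the spectral distribution of $|\Phi|$ near zero.

Deninger \cite{D1} found such values in the semidirect product $\Rh = L^{\infty}(\Omega) \rtimes_{\gamma} \Z$, where $\gamma$ is an ergodic automorphism of a probability space $\Omega$. Write $U$ for the unitary in $\Rh$ which implements $\gamma$. Let $A$ be an $N \times N$ matrix over $L^{\infty}(\Omega)$ with Ljapunov exponents $\chi_j$ of multiplicities $r_j$, and put $\chi^+ = \max(\chi,0)$. His main result, \cite{D1} Theorem 9, is the formula
\begin{equation} \label{eq:main}
\log \ddet_{M_N(\Rh)} (1 - AU) = \sum_j r_j \chi_j^+ \; ,
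\end{equation}
together with the resulting description of the Brown measure of $AU$. He assumes that $\Omega$ is a standard Borel space, that $A(\omega)$ is invertible and that $\log^+ \|A(\omega)^{-1}\|$ is integrable. Taking a companion matrix for $A$, he obtains the determinant of $a_N U^N + \ldots + a_1 U + 1$, and from this he recovers formulas of Lind and Schmidt for the discrete Heisenberg group. See \cite{LS} \S\,9 for a survey and \cite{K} for a recent application.

The proof in \cite{D1} has two parts. First $\Omega$ is replaced by an ergodic extension with fibre the flag variety, over which $A$ becomes triangular after conjugation by a bounded Borel section. This method, taken from Margulis' proof of the multiplicative ergodic theorem, reduces \eqref{eq:main} to $N=1$. That case is then deduced from Theorem 5.4 of Dykema and Schultz \cite{DS}, which depends on the invariant subspace theory of Haagerup and Schultz, in particular on \cite{HS1} Theorem 8.1. One can shorten this route by applying \cite{HS1} Theorem 2.2, on the limit distribution of $|T^n|^{1/n}$, directly to $T = AU$. The work then lies in the proof of that theorem, which solves the differential equation $X' = [[X^*,X],X]$, passes to a normal limit operator in an ultrapower and uses the noncommutative Weyl and H\"older inequalities.

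In this paper all of these tools are replaced by the inequality
\[
\det \bigl( |1-T^n|^2 + 1 \bigr) \le \prod_{\zeta^n = 1} \det \bigl( |1 - \zeta T|^2 + \tfrac1n \bigr) \; ,
\]
valid for every $T$ in a finite von~Neumann algebra. It holds because $(1-T^n)^{-1}$ is both the product and the arithmetic mean of the operators $(1-\zeta T)^{-1}$. For $T = AU$ the $n$ factors on the right are equal, and they tend to $\det(1-T)^2$ as $n \to \infty$. The left side grows like $\exp (2n \sum_j r_j \chi_j^+)$ by the definition of the exponents. This gives ``$\ge$'' in \eqref{eq:main}, and ``$\le$'' follows from the factorization of $1-T^n$ alone. The details are in \S\S\,\ref{s2}--\ref{s4}. Apart from basic operator theory, the proof of \eqref{eq:main} quotes only the multiplicativity of the determinant and the Furstenberg--Kesten theorem, which is needed to define the exponents. None of the three assumptions above is used. In \S\,\ref{s5}, which is not needed for \eqref{eq:main}, we derive \cite{HS1} Theorem 2.2 from the same inequality.

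Several ingredients are known. The factorization of $1-T^n$ over the roots of unity is used in \cite{HS2} \S\,2 to bound $\int \log^+ |\lambda|$ against the Brown measure from above, and our easy direction is that argument. The rotations $U \mapsto \zeta U$ appear in \cite{DS} and \cite{D1}, and the passage to the powers of the operator appears in \cite{DS} for $N=1$. Inequality \eqref{eq:sub} below is a case of an inequality of Rotfel'd \cite{Ro} and Seiler--Simon \cite{SS}. Adding a small constant before passing to a limit is a standard way to bound these determinants from below, cf.\ \cite{D2} Proposition 7. The new step is the displayed inequality, which I have not found in the literature.

\section{Determinants and roots of unity} \label{s2}

Throughout this section $\Mh$ is a von~Neumann algebra with a faithful normal finite trace $\tau$. We do not assume $\tau(1) = 1$. For $X$ in $\Mh$ put $|X| = (X^*X)^{1/2}$ and let $E_{\lambda}$ be its spectral resolution. The determinant is
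\[
\det X = \ddet_{\Mh} X = \exp \int_{[0,\infty)} \log \lambda \, d\tau(E_{\lambda}) \; \ge 0 \; .
\]
Thus $\det (|X|^2) = (\det X)^2$, unitaries have determinant $1$, and a scalar $z$ has determinant $|z|^{\tau(1)}$. The theorem of Fuglede and Kadison states that
\begin{equation} \label{eq:mult}
\det XY = \det X \, \det Y \quad \mbox{and} \quad \det X^* = \det X \quad \mbox{for all} \; X,Y \in \Mh \; .
\end{equation}
See \cite{FK} for factors and \cite{HS2} \S\,2 for the general case. On positive invertible operators we have $\det a = \exp \tau(\log a)$, which is norm continuous in $a$. Monotone convergence and the operator monotonicity of the logarithm give
\begin{equation} \label{eq:mono}
\det a = \lim_{\varepsilon \to 0+} \det (a + \varepsilon) \quad \mbox{and} \quad \det a \le \det b \qquad \mbox{for} \; 0 \le a \le b \; .
\end{equation}

\begin{prop} \label{t1}
For every $T$ in $\Mh$ and every $n \ge 1$ we have
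\begin{equation} \label{eq:key}
\prod_{\zeta^n = 1} \det (1 - \zeta T)^2 \le \det \bigl( |1-T^n|^2 + 1 \bigr) \le \prod_{\zeta^n = 1} \det \bigl( |1 - \zeta T|^2 + \tfrac1n \bigr) \; .
\end{equation}
\end{prop}

\begin{proof}
Since $1 - T^n = \prod_{\zeta} (1 - \zeta T)$, the product on the left equals $\det(|1-T^n|^2)$. So the first inequality follows from \eqref{eq:mono}.

For the second we may assume that all $1 - \zeta T$ are invertible. Indeed, since $\Mh$ is finite, any $X$ in $\Mh$ can be written as $u|X|$ with $u$ unitary, and is therefore the norm limit of the invertible operators $u(|X| + \varepsilon)$. Hence each of the $n$ invertibility conditions defines an open dense set of operators $T$. Their intersection is dense, and both sides of the inequality are norm continuous in $T$.

Put $R_{\zeta} = (1 - \zeta T)^{-1}$ and $R = (1 - T^n)^{-1}$. Summing the identities $(1-T^n) R_{\zeta} = \sum_{k=0}^{n-1} \zeta^k T^k$ over $\zeta$ gives $R = \frac1n \sum_{\zeta} R_{\zeta}$. Therefore
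\begin{equation} \label{eq:var}
\frac1n \sum_{\zeta} |R_{\zeta}|^2 - |R|^2 = \frac1n \sum_{\zeta} |R_{\zeta} - R|^2 \ge 0 \; .
\end{equation}
Next, for $a,b \ge 0$ with $b$ invertible we have
\[
1 + a + b = (1+a) \bigl( b^{-1} + (1+a)^{-1} \bigr) b \; .
\]
The middle factor is positive and at most $b^{-1} + 1$, so \eqref{eq:mult} and \eqref{eq:mono} give
\begin{equation} \label{eq:sub}
\det (1 + a + b) \le \det (1+a) \, \det (1+b) \; .
\end{equation}
By \eqref{eq:var} and repeated use of \eqref{eq:sub} we get
\[
\det \bigl( 1 + |R|^2 \bigr) \le \det \Bigl( 1 + \frac1n \sum_{\zeta} |R_{\zeta}|^2 \Bigr) \le \prod_{\zeta} \det \bigl( 1 + \tfrac1n |R_{\zeta}|^2 \bigr) \; .
\]
Now multiply by $\det (1-T^n)^2 = \prod_{\zeta} \det (1 - \zeta T)^2$. This gives the assertion, because for invertible $X$ and $\varepsilon > 0$ we have
\[
(\det X)^2 \det \bigl( 1 + \varepsilon |X^{-1}|^2 \bigr) = \det \bigl( X^* (1 + \varepsilon |X^{-1}|^2) X \bigr) = \det \bigl( |X|^2 + \varepsilon \bigr) \; .
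\]
\end{proof}

Up to a bounded factor, the middle term of \eqref{eq:key} depends only on $|T^n|$. To see this, note that $|1-X|^2 \le 2 + 2|X|^2$, the difference being $|1+X|^2$. Applying this to $X$ and to $1-X$ gives
\[
\tfrac13 \bigl( |X|^2 + 1 \bigr) \le |1-X|^2 + 1 \le 3 \bigl( |X|^2 + 1 \bigr) \; .
\]
Moreover $0 \le \log (s^2+1) - 2 \log^+ s \le \log 2$ for $s \ge 0$, where $\log^+ s = \log \max(s,1)$. Hence for every $X$ in $\Mh$ we have
\begin{equation} \label{eq:comp}
\bigl| \log \det \bigl( |1-X|^2 + 1 \bigr) - 2 \tau (\log^+ |X|) \bigr| \le \tau(1) \log 6 \; .
\end{equation}

\begin{cor} \label{t2}
Let $T \in \Mh$. Assume that for each $\zeta \in S^1$ some trace preserving $^*$-automorphism of $\Mh$ maps $T$ to $\zeta T$. Then
\[
\log \det (1-T) = \lim_{n \to \infty} \frac1n \, \tau (\log^+ |T^n|) \; .
\]
\end{cor}

\begin{proof}
Trace preserving $^*$-automorphisms preserve determinants. So the factors in \eqref{eq:key} do not depend on $\zeta$, and we obtain
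\[
\log \det (1-T) \le \frac{1}{2n} \log \det \bigl( |1-T^n|^2 + 1 \bigr) \le \frac12 \log \det \bigl( |1-T|^2 + \tfrac1n \bigr) \; .
\]
By \eqref{eq:mono} the right side tends to the left side. Now use \eqref{eq:comp} with $X = T^n$.
\end{proof}

\section{Semidirect products, rotations and singular values} \label{s3}

Fix a probability space $(\Omega, \Ah, P)$ and a measure preserving automorphism $\gamma$ of it. Let $\Kh$ be the Hilbert sum of copies $L^2(\Omega) U^j$ of $L^2(\Omega)$ indexed by $j \in \Z$. The functions $a \in L^{\infty}(\Omega)$ and a unitary $U$ act on $\Kh$ by
\[
a (x U^j) = (ax) U^j \quad \mbox{and} \quad U (x U^j) = (x \circ \gamma) U^{j+1} \; ,
\]
so that $U a U^{-1} = a \circ \gamma$. They generate the von~Neumann algebra $\Rh = L^{\infty}(\Omega) \rtimes_{\gamma} \Z$, which has the faithful normal trace $\tau(\Phi) = (\Phi U^0, U^0)$. We give $M_N(\Rh)$ the trace $\tau_N$ obtained by summing $\tau$ over the diagonal entries, so that $\tau_N(1) = N$, and we write $U$ also for $\diag (U, \ldots, U)$.

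For a complex $N \times N$ matrix $C$ let $s_1(C) \ge \ldots \ge s_N(C)$ be the eigenvalues of $|C|$. On the subalgebra $M_N(L^{\infty}(\Omega))$ the continuous functional calculus acts pointwise, and $\tau_N(B) = \int_{\Omega} \tr \, B \, dP$. Hence for $B$ in this subalgebra and $f$ continuous on $[0,\infty)$ we have
\begin{equation} \label{eq:point}
\tau_N (f(|B|)) = \int_{\Omega} \sum_{i=1}^N f \bigl( s_i(B(\omega)) \bigr) \, dP(\omega) \; .
\end{equation}
The cocycle generated by $A \in M_N(L^{\infty}(\Omega))$ is
\[
A_n(\omega) = A(\omega) A(\gamma \omega) \cdots A(\gamma^{n-1} \omega) \quad \mbox{for} \; n \ge 1 \; .
\]

\begin{prop} \label{t3}
For every $A$ in $M_N(L^{\infty}(\Omega))$ we have
\begin{equation} \label{eq:sing}
\log \ddet_{M_N(\Rh)} (1 - AU) = \lim_{n \to \infty} \int_{\Omega} \frac1n \sum_{i=1}^N \log^+ s_i (A_n(\omega)) \, dP(\omega) \; .
\end{equation}
\end{prop}

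\begin{proof}
For $\zeta \in S^1$ the unitary $x U^j \mapsto \zeta^j x U^j$ of $\Kh$ commutes with $L^{\infty}(\Omega)$, conjugates $U$ to $\zeta U$ and fixes the vector $U^0$. Conjugating all matrix entries by it gives a trace preserving $^*$-automorphism of $M_N(\Rh)$ which maps $T = AU$ to $\zeta T$. So corollary \ref{t2} applies. We have $T^n = A_n U^n$ and hence $|T^n| = U^{-n} |A_n| U^n$. Thus $\tau_N (\log^+ |T^n|) = \tau_N (\log^+ |A_n|)$, which is given by \eqref{eq:point}.
\end{proof}

\section{Ljapunov exponents and determinants} \label{s4}

From now on $\gamma$ is ergodic. We use the Ljapunov exponents in their standard description as growth rates of singular values.

\begin{theorem}[Furstenberg--Kesten] \label{t4}
For $A$ in $M_N(L^{\infty}(\Omega))$ there are constants $\lambda_1 \ge \ldots \ge \lambda_N$ in $[-\infty, \infty)$ such that
\[
\lim_{n \to \infty} \frac1n \log s_i (A_n(\omega)) = \lambda_i \quad \mbox{for almost all} \; \omega \; .
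\]
Moreover
\begin{equation} \label{eq:sum}
\lambda_1 + \ldots + \lambda_N = \int_{\Omega} \log |\det A(\omega)| \, dP(\omega) \; .
\end{equation}
\end{theorem}

The limits come from the theorem of \cite{FuK} on the growth of norms, applied to the exterior powers of $A$, since $\| \wedge^k A_n \| = s_1(A_n) \cdots s_k(A_n)$. See \cite{Ru} \S\,1. Formula \eqref{eq:sum} is Birkhoff's theorem for $\log |\det A|$. The distinct values $\chi_1 < \ldots < \chi_m$ among the $\lambda_i$ are the Ljapunov exponents of $A$, and the multiplicity $r_j$ is the number of $i$ with $\lambda_i = \chi_j$.

\begin{rem}
These are the exponents of \cite{D1}. For completeness we recall why. Under the assumptions made there, the theorem of Oseledets \cite{O} provides real numbers $\lambda'_1 \ge \ldots \ge \lambda'_N$ with sum $\int_{\Omega} \log |\det A| \, dP$ and, for almost every $\omega$, a basis $v_1, \ldots, v_N$ of $\C^N$ with $\frac1n \log \| v_i A_n(\omega) \| \to \lambda'_i$. The $\lambda'_i$ are the exponents of \cite{D1}, listed with multiplicity. On the span of $v_i, \ldots, v_N$ the map $v \mapsto v A_n(\omega)$ has norm at most $\exp (n \lambda'_i + o(n))$. This span has codimension $i-1$, so the min-max principle gives $\lambda_i \le \lambda'_i$. Both lists have the same finite sum, and hence they coincide.
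\end{rem}

The Brown measure \cite{B} of an element $T$ of a finite von~Neumann algebra is the compactly supported measure $\mu_T$ on $\C$, of mass $\tau(1)$, which satisfies
\begin{equation} \label{eq:brown}
\log \det (z - T) = \int_{\C} \log |z - w| \, d\mu_T(w) \quad \mbox{for all} \; z \in \C \; .
\end{equation}
No other compactly supported finite measure satisfies \eqref{eq:brown}, since the distributional Laplacian of the right side is $2\pi \mu_T$. For $\rho \ge 0$ let $\sigma_{\rho}$ be the rotation invariant probability measure on $\{ |w| = \rho \}$. By Jensen's formula,
\begin{equation} \label{eq:jensen}
\int_{\C} \log |z-w| \, d\sigma_{\rho}(w) = \max (\log |z|, \log \rho) \; .
\end{equation}
The next theorem contains all assertions of \cite{D1} Theorem 9.

\begin{theorem} \label{t5}
Let $(\Omega, \Ah, P)$ be any probability space and $\gamma$ an ergodic measure preserving automorphism. Let $A$ be any element of $M_N(L^{\infty}(\Omega))$, with Ljapunov exponents $\chi_j$ of multiplicities $r_j$. Then:\\[0.2cm]
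{\bf 1} $\log \ddet_{M_N(\Rh)} (1 - AU) = \sum_j r_j \chi_j^+$.\\[0.2cm]
{\bf 2} With $\rho_j = \exp \chi_j$ we have $\mu_{AU} = \sum_j r_j \sigma_{\rho_j}$. In particular $\mu_{AU}$ has support $\bigcup_j \{ |w| = \rho_j \}$.\\[0.2cm]
{\bf 3} Put $I = \int_{\Omega} \log |\det A| \, dP$. The number in {\bf 1} equals $I^+$ if $A$ has only one exponent, and it equals $I$ if no exponent is negative.
\end{theorem}

\begin{proof}
The integrand in \eqref{eq:sing} lies between $0$ and $N \log^+ \|A\|$, where $\|A\|$ is the norm in $M_N(L^{\infty}(\Omega))$. By theorem \ref{t4} it converges almost everywhere to $\sum_i \lambda_i^+ = \sum_j r_j \chi_j^+$. Bounded convergence gives {\bf 1}, and then {\bf 3} follows from \eqref{eq:sum}.

We deduce {\bf 2} as in \cite{D1}. For $z \neq 0$ the exponents of $z^{-1} A$ are $\chi_j - \log |z|$. Since $z - AU = z (1 - z^{-1} AU)$ and $\sum_j r_j = N$, assertion {\bf 1} gives
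\begin{equation} \label{eq:pot}
\log \ddet_{M_N(\Rh)} (z - AU) = \sum_j r_j \max (\log |z|, \chi_j) \; .
\end{equation}
For $z = 0$ the left side is $\log \ddet_{M_N(\Rh)} A$. This equals $I$, by \eqref{eq:point} with $f(s) = \log (s + \varepsilon)$ and monotone convergence as $\varepsilon \to 0+$. So by \eqref{eq:sum}, formula \eqref{eq:pot} holds for $z = 0$ too. Comparing it with \eqref{eq:brown} and \eqref{eq:jensen} proves {\bf 2}.
\end{proof}

We turn to polynomials $\Phi = a_N U^N + \ldots + a_1 U + 1$ with coefficients in $L^{\infty}(\Omega)$. Let $J$ be the $N \times N$ matrix with ones just above the diagonal and zeros elsewhere. The companion matrix $A_{\Phi}$ is obtained from $J$ by replacing the last row by $(-a_N, \ldots, -a_1)$. The following is \cite{D1} Theorem 10 without the assumption that $\log |a_N|$ is integrable. As there, it follows by Gaussian elimination.

\begin{theorem} \label{t6}
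Let $\chi_j$ be the Ljapunov exponents of $A_{\Phi}$ and $r_j$ their multiplicities. Then
\[
\log \ddet_{\Rh} \Phi = \sum_j r_j \chi_j^+ \; .
\]
\end{theorem}

\begin{proof}
The unipotent matrix $V = (1 - JU)^{-1} = \sum_{k=0}^{N-1} J^k U^k$ has last column $(U^{N-1}, \ldots, U, 1)^t$. The matrix $1 - A_{\Phi} U$ agrees with $1 - JU$ except in its last row, which is $(a_N U, \ldots, a_2 U, 1 + a_1 U)$. So the first $N-1$ rows of $(1 - A_{\Phi} U) V$ are those of the identity, and its last diagonal entry is $\Phi$. In other words,
\[
(1 - A_{\Phi} U) V = W \, \diag (1, \ldots, 1, \Phi)
\]
with $W$ lower triangular and unipotent. Any unipotent $X$ in $M_N(\Rh)$ has determinant $1$, because $(\det X)^k \le \| X^k \|^N$ grows at most polynomially as $k \to \pm \infty$. Hence $\ddet_{M_N(\Rh)} (1 - A_{\Phi} U) = \ddet_{\Rh} \Phi$, and theorem \ref{t5} applies.
\end{proof}

\begin{rem}
For $N = 1$ we get $\log \ddet_{\Rh} (1 - aU) = ( \int_{\Omega} \log |a| \, dP )^+$ for every $a$ in $L^{\infty}(\Omega)$. The formulas for the Heisenberg group in \cite{D1} \S\,5 are obtained there by integrating this identity and that of theorem \ref{t6} over the irrational rotations of the circle.
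\end{rem}

\section{The radial part of the Brown measure for arbitrary operators} \label{s5}

Let $\Mh$ and $\tau$ be as in \S\,\ref{s2}. If $T$ has no rotational symmetry, we can average over rotations instead. This reproves \cite{HS1} Theorem 2.2.

\begin{theorem}[Haagerup--Schultz] \label{t7}
For every $T$ in $\Mh$ we have
\begin{equation} \label{eq:hs}
\lim_{n \to \infty} \frac1n \, \tau (\log^+ |T^n|) = \int_{\C} \log^+ |w| \, d\mu_T(w) \; .
\end{equation}
The distributions of the operators $|T^n|^{1/n}$ with respect to $\tau$ converge weakly to the image of $\mu_T$ under $w \mapsto |w|$.
\end{theorem}

\begin{proof}
For $\varepsilon \ge 0$ put
\[
L(\varepsilon) = \frac12 \int_{S^1} \log \det \bigl( |1 - \eta T|^2 + \varepsilon \bigr) \, d\sigma_1(\eta) \; .
\]
By \eqref{eq:brown}, \eqref{eq:jensen} and Fubini's theorem, $L(0)$ is the right side of \eqref{eq:hs}. Apply \eqref{eq:key} to $\eta T$, take logarithms, divide by $2n$ and integrate over $\eta \in S^1$. Using \eqref{eq:comp} and $|(\eta T)^n| = |T^n|$ we get, with $c = \frac12 \tau(1) \log 6$,
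\[
L(0) - \frac{c}{n} \le \frac1n \, \tau (\log^+ |T^n|) \le L \Bigl( \frac1n \Bigr) + \frac{c}{n} \; .
\]
Since $L(1/n) \to L(0)$ by monotone convergence, \eqref{eq:hs} follows.

All measures in the second assertion have mass $\tau(1)$ and are supported in $[0, \|T\|]$. Formula \eqref{eq:hs} for $T/\rho$ gives the asserted convergence for the test functions $s \mapsto \log^+ (s/\rho)$ with $\rho > 0$. Together with the constants, these span all continuous functions on $[0,\|T\|]$ which are constant near $0$ and piecewise linear in $\log s$. Such functions are dense in $C[0, \|T\|]$.
\end{proof}

\end{document}
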